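\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\lo}{\mathring{L}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\W}{\overline{\mathcal{W}}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Rho}{\mathsf{P}}

\numberwithin{theorem}{section} \numberwithin{equation}{section}

\title[Extrinsic Paneitz operators: a short proof]{A short proof of the formulas for extrinsic Paneitz operators and $Q$-curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The singular Yamabe problem attaches to a hypersurface an extrinsic Paneitz operator ${\bf P}_4$ and an extrinsic
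$Q$-curvature ${\bf Q}_4$. We give a short proof of Juhl's formulas for them on totally umbilic hypersurfaces of
dimension $n \ge 4$. It rests on one scalar equation along the level sets of a geodesic defining function and on the
linearization of their intrinsic scalar curvature. No derivative of the background curvature occurs, and no conformal
factor has to be computed. The same equation also yields the known formulas for arbitrary hypersurfaces and the
decomposition of the critical ${\bf Q}_4$.
\end{abstract}

\maketitle

\section{The results}\label{results}

On a Riemannian manifold $(M^n,h)$, the Paneitz operator and Branson's $Q$-curvature are
$$
   P_4 = \Delta^2 - \delta((n-2)\J h - 4\Rho)d + \left(\frac{n}{2}-2\right) Q_4, \qquad
   Q_4 = \frac{n}{2}\J^2 - 2|\Rho|^2 - \Delta \J .
$$
We write $\delta$ for the divergence and $\Delta = \delta d$ for the non-positive Laplacian. The Schouten tensor $\Rho$
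and its trace $\J$ are determined by $\Ric = (n-2)\Rho + \J h$. Symmetric bilinear forms are identified with
endomorphisms.

Now let $M$ be the boundary of $(X^{n+1},g)$, with embedding $\iota$ and induced metric $h$. Using the singular Yamabe
problem, Gover and Waldron \cite{GW1,GW2} defined extrinsic versions ${\bf P}_4$ and ${\bf Q}_4$ of these objects. They
were related to scattering theory in \cite{JO,CMY}. The definitions are recalled in Section \ref{proofs}. For
$\varphi \in C^\infty(X)$ one has, on $M$,
\begin{equation}\label{CTL}
\begin{split}
   e^{(\frac n2+2)\varphi}\, {\bf P}_4(e^{2\varphi}g)(f) & = {\bf P}_4(g)(e^{(\frac n2-2)\varphi}f), \\
   e^{4\varphi}\, {\bf Q}_4(e^{2\varphi}g) & = {\bf Q}_4(g) + {\bf P}_4(g)(\varphi) \qquad \mbox{if $n=4$}.
\end{split}
\end{equation}

Curvature quantities of $g$ carry a bar. The indices $i,j,k$ are tangential, and the index $0$ refers to the inward unit
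normal $N$. The second fundamental form is $L_{ij} = g(\bar\nabla_i N,\partial_j) = \lo_{ij} + H h_{ij}$, where $\lo$ is
trace-free. The sign of the curvature tensor is fixed by $h^{ij}\bar R_{0ij0} = \overline{\Ric}_{00}$. The Weyl tensor of
$g$ defines the trace-free, conformally invariant form $\W_{ij} = \overline{W}_{0ij0}$ on $M$.

Our aim is a simple proof of the following result of Juhl \cite[Theorem 1.2]{J1}.

\begin{theorem}\label{main}
Let $n \ge 4$, and let $M$ be totally umbilic, i.e., $\lo = 0$. Then
\begin{align}
   {\bf P}_4 & = P_4 + 4\,\frac{n-1}{n-2}\,\delta(\W d) + \left(\frac n2-2\right)({\bf Q}_4 - Q_4), \label{P-umb} \\
   {\bf Q}_4 & = Q_4 + \frac{2(n-1)}{(n-2)(n-3)}
   \left(\frac{n-1}{n-2}|\W|^2 - (n-4)(\Rho,\W) + \delta\delta(\W)\right). \label{Q-umb}
\end{align}
Hence ${\bf P}_4 = P_4$ if and only if $\W = 0$. For $n=4$, the formulas read
$$
   {\bf P}_4 = P_4 + 6\,\delta(\W d), \qquad {\bf Q}_4 = Q_4 + \frac92|\W|^2 + 3\,\delta\delta(\W).
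$$
\end{theorem}

We know of two earlier proofs. Blitz, Gover and Waldron \cite{BGW} compute ${\bf P}_4$ for all hypersurfaces by tractor
calculus, with computer assistance. Juhl's proof is outlined in \cite{J1} and carried out in \cite{J2}. It passes to a
geodesic compactification $\hat g$ of the singular Yamabe metric, where the hard part is to find the second normal
derivative of $\scal(\hat g)$. This is done with curvature formulas for the volume coefficients up to order four and with
two normal derivatives of the Einstein tensor. The result contains the divergence of a normal derivative of the Ricci tensor
of $\hat g$. That term is transformed back to $g$ using the $2$-jet of the conformal factor, and a further identity
converts it into $\delta\delta(\W)$; see \cite[Lemmas 2.1, 2.6--2.8]{J1}.

We keep the passage to $\hat g = dr^2 + h_r$, but need none of these later steps. Instead, we write the singular Yamabe
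condition in terms of the family $h_r$ alone:
\begin{equation}\label{key}
   2m' - \frac{2n}{r}\,m + m^2 + \tr(A^2) = \scal(h_r) + O(r^{n-1}),
\end{equation}
where $A = \frac12 h_r^{-1}h_r'$ and $m = \tr A$. If $\lo=0$, then $h_r = h + O(r^2)$. The coefficient of $r^2$ on the
right is therefore a \emph{first} variation of the scalar curvature of $M$, and \eqref{Q-umb} follows by comparing this
coefficient on both sides. The background curvature enters only through $\W$, which is the same for $g$ and $\hat g$.

Without the assumption $\lo=0$, the same comparison gives the general formulas. To state them, we set
\begin{align}
   \kappa & = \frac{|\lo|^2}{2(n-1)}, \qquad T = \frac{n-1}{n-2}(\W + \lo^2) - \frac{2n-3}{n-2}\,\kappa h, \label{T} \\
   w & = \lo^{ij}\bar\nabla_0(\overline{W})_{0ij0} + 2H(\lo,\W), \label{w} \\
   p & = \big(\lo,\bar\nabla_0(\bar\Rho) + \Hess(H) + H\Rho\big) - \frac{n-3}{n-2}H(\lo,\W+\lo^2) \label{p} \\
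     & \quad - \Big(\bar\Rho_{00} + \frac32H^2 + 2\kappa\Big)|\lo|^2. \notag
\end{align}

\begin{theorem}\label{general}
For $n \ge 4$ and arbitrary $\lo$,
\begin{align*}
   {\bf P}_4 & = P_4 + \delta\big(4T + 8\lo^2 + (n-2)\kappa h\big)d + \left(\frac n2-2\right)({\bf Q}_4-Q_4), \\
   {\bf Q}_4 & = Q_4 + \Delta\kappa - n\J\kappa + \frac n2\kappa^2 + 2p + \frac{2}{n-3}\,E,
\end{align*}
where
\begin{align*}
   E & = |T|^2 - (n-4)(\Rho,T) + \delta\delta(T) \\
     & \quad + 4(\lo^2,\Rho+T) + (2n-1)\kappa(\kappa-\J) + n\Delta\kappa + 2\delta(\lo\,\delta(\lo)) - 2w.
\end{align*}
\end{theorem}

This is a condensed form of \cite[Theorem 1]{J2}. For $n=4$ it gives the next statement, which contains Proposition 1.3,
Theorem 1.4, Proposition 1.5 and Theorem 1.6 of \cite{J1}. The identity \eqref{deco} is due to \cite{J2}.

\begin{cor}\label{critical}
Let $n=4$. Then ${\bf P}_4 = P_4 + \delta(14\lo^2 - \frac43|\lo|^2h + 6\W)d$ and
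\begin{equation}\label{deco}
   {\bf Q}_4 = Q_4 + \frac92|\W|^2 + 21(\lo^2,\W) + \frac{33}{2}\tr(\lo^4) - \frac{14}{3}|\lo|^4
   + \mathcal{C} + \delta\alpha,
\end{equation}
where
\begin{align*}
   \alpha & = 3\delta(\W) + \delta(\lo^2) + 4\lo\,\delta(\lo) + \tfrac16 d|\lo|^2, \\
   \mathcal{C} & = 2p - 4w + \tfrac23|\lo|^4 + 8(\lo^2,\Rho) - 3\J|\lo|^2
   + 2\delta\delta(\lo^2) + \tfrac12\Delta|\lo|^2.
\end{align*}
The function $\mathcal C$ is a local conformal invariant of weight $-4$. Thus ${\bf Q}_4$ is the sum of a multiple of the
Pfaffian, local conformal invariants and a divergence.
\end{cor}

The tools used below are known. Geodesic compactifications were applied to singular Yamabe metrics in \cite{CMY}.
Lemma \ref{operator} corresponds to \cite[Theorem 2.3]{J1}, and we reprove it by the method of \cite{GZ}. The relation
\eqref{scal-hat} is also the starting point in \cite{J1}, and \eqref{A1} is a form of Fialkow's equation \cite{F}.
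Equation \eqref{key} is the trace of the system by which one expands Poincar\'e-Einstein metrics \cite{G}. Related
expansions at an umbilic boundary occur in \cite{GoWa}. Our contribution is the observation that \eqref{key} and the
variation of the intrinsic scalar curvature give ${\bf Q}_4$ directly.

\section{Proofs}\label{proofs}

Throughout, $n \ge 4$ and $\lambda_0 = \frac n2-2$. All arguments are local near $M$.

We first recall the definitions. There is a smooth defining function $\sigma$ of $M$ such that $g_+ = \sigma^{-2}g$
satisfies
\begin{equation}\label{SY}
   \scal(g_+) = -n(n+1) + O(\sigma^{n+1})
\end{equation}
\cite{ACF,GW1}. Let $D_\lambda = \Delta_{g_+} + \lambda(n-\lambda)$, and set
$$
   \D(\lambda)F = \tfrac19\,\iota^*\big(\sigma^{-\lambda-4}
   D_{\lambda+3}D_{\lambda+2}D_{\lambda+1}D_\lambda(\sigma^\lambda F)\big), \qquad F \in C^\infty(X).
$$
Up to the factor $\frac19$, this is the boundary value of a composition of four Laplace-Robin operators
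\cite[Theorem 2]{JO}. It is polynomial in $\lambda$, and $\D(\lambda_0)F$ depends only on $\iota^*F$. By definition
\cite[Section 1]{JO},
\begin{equation}\label{def}
   {\bf P}_4\,\iota^* = \D(\lambda_0), \qquad {\bf Q}_4 = \lim_{\lambda\to\lambda_0}\lambda^{-1}\D(\lambda)(1).
\end{equation}
The factor $\frac19$ gives ${\bf P}_4$ the leading term $\Delta^2$, as in \cite{J1}. For $n>4$ the second formula says
${\bf P}_4(1) = \lambda_0{\bf Q}_4$, and for $n=4$ it defines the critical $Q$-curvature. The laws \eqref{CTL} follow on
replacing $\sigma$ by $e^\varphi\sigma$.

By \eqref{SY}, we have $|d\sigma|_g = 1$ on $M$. So, by \cite[Lemma 5.2]{GL}, there are a defining function $r$ and a
collar of $M$ in which
$$
   g_+ = r^{-2}\hat g, \qquad \hat g = dr^2 + h_r, \qquad h_0 = h.
$$
Then $\hat g = e^{2\omega}g$ with $\iota^*\omega = 0$. Consequently $g$ and $\hat g$ have the same ${\bf P}_4$,
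${\bf Q}_4$, $\lo$ and $\W$, and we may compute with $(\hat g,r)$ in place of $(g,\sigma)$. A hat marks curvature
quantities of $\hat g$, and a prime denotes $\partial_r$. We expand the shape operator of the level sets of $r$, its trace
and their scalar curvature in Taylor series:
$$
   A = \tfrac12h_r^{-1}h_r' \sim \sum_j r^jA_j, \qquad m = \tr A \sim \sum_j r^jm_j, \qquad
   \scal(h_r) \sim \sum_j r^js_j.
$$
The sign $\equiv$ means equality of endomorphisms modulo multiples of the identity.

\begin{lem}\label{coeff}
Equation \eqref{key} holds. Moreover, $m_0 = 0$, $A_0 = \lo$ and
\begin{align}
   m_1 & = -\J + \tfrac{1}{2(n-1)}|\lo|^2, \label{m1} \\
   A_1 & \equiv -\Rho - \tfrac{n-1}{n-2}(\W + \lo^2), \label{A1} \\
   2(n-3)\,m_3 & = m_1^2 + |A_1|^2 + 2\tr(\lo A_2) - s_2. \label{m3}
\end{align}
\end{lem}

\begin{proof}
On each level set, use $h_r$ to regard $\G = \hat R_{0ij0}$, $\W_r = \hat W_{0ij0}$, $\Pi = \hat\Rho_{ij}$ and
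$\Ric_r = \Ric(h_r)$ as endomorphisms. The Riccati equation and the contracted Gauss equation are
\begin{equation}\label{RG}
   \G = -A' - A^2, \qquad \widehat{\Ric}|_{TM} = \Ric_r + \G + A^2 - mA = \Ric_r - A' - mA.
\end{equation}
Adding their traces gives
$$
   \scal(\hat g) = \scal(h_r) - 2m' - m^2 - \tr(A^2).
$$
Since $|dr|_{\hat g}=1$ and $\Delta_{\hat g}r = m$, the conformal change of scalar curvature reads
$\scal(g_+) = r^2\scal(\hat g) + 2nrm - n(n+1)$. Hence \eqref{SY} means
\begin{equation}\label{scal-hat}
   \scal(\hat g) = -2nm/r + O(r^{n-1}).
\end{equation}
This proves \eqref{key}, whose error term is $O(r^3)$ because $n\ge4$. The coefficient of $r^{-1}$ in \eqref{key} gives
$m_0=0$, so $A_0 = \lo$. The coefficients of $r^0$ and $r^2$ give \eqref{m1} and \eqref{m3}.

By the definitions of the Weyl and Schouten tensors, $\G \equiv \W_r + \Pi$ and
$\widehat{\Ric}|_{TM} \equiv (n-1)\Pi$. Thus \eqref{RG} implies
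\begin{equation}\label{tf}
   -A' - A^2 \equiv \W_r + \Pi, \qquad \Ric_r - A' - mA \equiv (n-1)\Pi.
\end{equation}
Setting $r=0$ and eliminating $\Pi$ gives \eqref{A1}.
\end{proof}

\begin{lem}\label{operator}
We have
\begin{align*}
   {\bf P}_4 & = \Delta^2 + \delta\big((n-2)m_1h - 4A_1 + 8\lo^2\big)d + \lambda_0{\bf Q}_4, \\
   {\bf Q}_4 & = \Delta m_1 + \tfrac n2m_1^2 + 4m_3.
\end{align*}
\end{lem}

\begin{proof}
Since $\Delta_{g_+} = (r\partial_r)^2 - nr\partial_r + r^2(m\partial_r + \Delta_{h_r})$, every $a \in C^\infty(M)$
satisfies
\begin{equation}\label{ind}
   D_\lambda(r^\nu a) = (\nu-\lambda)(\nu+\lambda-n)\,r^\nu a + r^{\nu+2}(\Delta_{h_r} + \nu m/r)\,a.
\end{equation}
Write $\Delta_{h_r} = \Delta + r\Delta_1 + r^2\Delta_2 + \cdots$. Given $f \in C^\infty(M)$ and $\lambda$ near
$\lambda_0$, put
$$
   F = f + r^2f_2 + r^3f_3, \qquad f_2 = \frac{(\Delta+\lambda m_1)f}{2(n-2-2\lambda)}, \qquad
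   f_3 = \frac{(\Delta_1+\lambda m_2)f}{3(n-3-2\lambda)}.
$$
Then \eqref{ind} gives $D_\lambda(r^\lambda F) = r^{\lambda+4}(b + O(r))$ with
$$
   b = (\Delta + (\lambda+2)m_1)f_2 + (\Delta_2 + \lambda m_3)f.
$$
Again by \eqref{ind}, the operators $D_{\lambda+1}$, $D_{\lambda+2}$, $D_{\lambda+3}$ multiply the leading coefficient by
constants, which equal $3$, $4$, $3$ at $\lambda=\lambda_0$. So $\D(\lambda)F = c(\lambda)b$ for a polynomial $c$ with
$c(\lambda_0)=4$, and
\begin{equation}\label{P-fact}
   {\bf P}_4 = (\Delta + \tfrac n2m_1)(\Delta + \lambda_0m_1) + 4\Delta_2 + 4\lambda_0m_3.
\end{equation}
For $f=1$, the function $(F-1)/\lambda$ is regular at $\lambda_0$ and vanishes on $M$. It is therefore annihilated by
$\D(\lambda_0)$, and \eqref{def} gives
$$
   {\bf Q}_4 = \lim_{\lambda\to\lambda_0} 4b/\lambda = (\Delta + \tfrac n2m_1)m_1 + 4m_3.
$$

It remains to find $\Delta_2$. We have $\Delta_{h_r} = v^{-1}\delta(v\,h_r^{-1}d)$, where $v = dvol_{h_r}/dvol_h$. The
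equations $v' = mv$ and $(h_r^{-1})' = -2Ah_r^{-1}$ show that
\begin{equation}\label{exp}
   v = 1 + \tfrac12m_1r^2 + O(r^3), \qquad h_r^{-1} = h^{-1} - 2r\lo + r^2(2\lo^2 - A_1) + O(r^3).
\end{equation}
Hence $\Delta_2f = \delta((2\lo^2 - A_1)df) + \frac12(dm_1,df)$. When \eqref{P-fact} is applied to $f$, the terms
$m_1\Delta f$ and $(dm_1,df)$ both have the coefficient $n-2$, so they combine to $(n-2)\delta(m_1df)$. The term of order
zero is $\lambda_0{\bf Q}_4f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lo=0$, so that $T = \frac{n-1}{n-2}\W$. Equations \eqref{m1} and \eqref{A1} determine the trace and the trace-free
part of $A_1$:
$$
   m_1 = -\J, \qquad A_1 = -\Rho - T.
$$
Inserting these values into Lemma \ref{operator} proves \eqref{P-umb}.

The linearization of the scalar curvature at $h$ in the direction $B$ is
\begin{equation}\label{lin}
   \delta\delta(B) - \Delta\tr B - (\Ric,B)
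\end{equation}
\cite[Theorem 1.174]{Besse}. As $h_r = h + r^2A_1 + O(r^3)$, the coefficient $s_2$ is the value of \eqref{lin} at
$B=A_1$. By the Bianchi identity $\delta(\Rho) = d\J$ and $\tr T = 0$, this is
$$
   s_2 = -\delta\delta(T) + \J^2 + (n-2)(\Rho,\Rho+T).
$$
Now \eqref{m3} reads
\begin{align*}
   2(n-3)\,m_3 & = \J^2 + |\Rho+T|^2 - s_2 \\
   & = -(n-3)|\Rho|^2 + |T|^2 - (n-4)(\Rho,T) + \delta\delta(T).
\end{align*}
Lemma \ref{operator} then gives
$$
   {\bf Q}_4 = -\Delta\J + \frac n2\J^2 - 2|\Rho|^2 + \frac{2}{n-3}\big(|T|^2 - (n-4)(\Rho,T) + \delta\delta(T)\big),
$$
which is \eqref{Q-umb}. Finally, ${\bf P}_4 - P_4$ vanishes if $\W=0$. The converse holds because its second-order symbol
is a non-zero multiple of $\W$.
\end{proof}

The rest of this section treats arbitrary $\lo$ and is not needed for Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{general}]
Since $\tr T = -\kappa$, Lemma \ref{coeff} gives $m_1 = \kappa - \J$ and $A_1 = -\Rho - T$. The formula for ${\bf P}_4$
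follows from Lemma \ref{operator}.

To find $s_2$, we apply \eqref{lin} at each $h_r$:
\begin{equation}\label{s-der}
   \tfrac12\scal(h_r)' = \delta_r(\delta_rA - dm) - \tr(\Ric_rA).
\end{equation}
Here $\delta_r$ is the divergence of $h_r$. In terms of the connection $\nabla$ of $h$,
$$
   (\delta_rA)_j = v^{-1}\nabla_i(vA^i_j) - \tfrac12(Ah_r^{-1})^{ik}\nabla_j(h_r)_{ik}, \qquad
   \delta_r\beta = v^{-1}\delta(v\,h_r^{-1}\beta)
$$
for $1$-forms $\beta$. By \eqref{exp}, we obtain, modulo $O(r^2)$,
$$
   \delta_rA = \delta(\lo) + r\big(\delta(A_1) - \tfrac12d|\lo|^2\big), \qquad
   \delta_r\beta = \delta\beta - 2r\,\delta(\lo\beta).
$$
From now on, derivatives in $r$ are evaluated at $r=0$. Differentiating \eqref{s-der} gives
$$
   s_2 = \delta\delta(A_1) - \Delta m_1 - (\Ric,A_1) - \tfrac12\Delta|\lo|^2 - 2\delta(\lo\,\delta(\lo))
   - \tr(\lo\Ric_r').
$$
Next, we differentiate both relations in \eqref{tf} and trace them against $\lo$. With $\hat w = \tr(\lo\,\W_r')$ and
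$\hat p = \tr(\lo\,\Pi')$, this yields
\begin{align*}
   2\tr(\lo A_2) & = -\hat w - \hat p - 2(\lo^2,A_1), \\
   \tr(\lo\Ric_r') & = 2\tr(\lo A_2) + m_1|\lo|^2 + (n-1)\hat p.
\end{align*}
We insert the last three equations into \eqref{m3} and use
\begin{align*}
   |A_1|^2 + (\Ric,A_1) & = -(n-3)|\Rho|^2 + |T|^2 - (n-4)(\Rho,T) + \J m_1, \\
   m_1^2 + \J m_1 + m_1|\lo|^2 & = (2n-1)\kappa(\kappa-\J), \\
   -\delta\delta(A_1) + \Delta m_1 + \tfrac12\Delta|\lo|^2 & = \delta\delta(T) + n\Delta\kappa.
\end{align*}
The result is
$$
   2(n-3)\,m_3 = (n-3)(\hat p - |\Rho|^2) + E + 2(w - \hat w).
$$
By Lemma \ref{operator}, it only remains to show that $\hat w = w$ and $\hat p = p$.

We have $\hat\nabla_0\partial_r = 0$, and $\hat\nabla_0B = B' + [A,B]$ for tangential endomorphisms $B$. Since
$\tr(\lo[\lo,B]) = 0$, it follows that
$$
   \hat w = \lo^{ij}\hat\nabla_0(\hat W)_{0ij0}, \qquad \hat p = (\lo,\hat\nabla_0(\hat\Rho)).
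$$
The mean curvature $H + \partial_0\omega$ of $M$ for $\hat g$ vanishes, so $\operatorname{grad}\omega = -HN$ on $M$.
Hence $\hat\nabla_0Y = \bar\nabla_0Y - HY$ on $M$ for every vector field $Y$. Together with
$\hat W = e^{2\omega}\overline W$, this gives $\hat\nabla_0\hat W = \bar\nabla_0\overline W + 2H\overline W$. Thus
$\hat w = w$.

For $\hat p$ we use the Cotton tensor $\bar C_{abc} = \bar\nabla_a\bar\Rho_{bc} - \bar\nabla_b\bar\Rho_{ac}$. Let
$\bar\Rho_0$ be the $1$-form $\bar\Rho_{0j}$ on $M$. The Gauss and Weingarten formulas give
\begin{equation}\label{cotton}
   (\lo,\bar\nabla_0(\bar\Rho)) = \lo^{ij}\bar C_{0ij} + (\lo,\nabla\bar\Rho_0) - (\lo^2 + H\lo,\bar\Rho)
   + |\lo|^2\,\bar\Rho_{00}.
\end{equation}
The same identity holds for $\hat g$, with mean curvature $0$. The standard laws
$$
   \hat C_{abc} = \bar C_{abc} + \overline W_{abcd}\bar\nabla^d\omega, \qquad
   \hat\Rho = \bar\Rho - \bar\nabla d\omega + d\omega\otimes d\omega - \tfrac12|d\omega|^2g
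$$
show that, on $M$,
$$
   \hat C_{0ij} = \bar C_{0ij} - H\W_{ij}, \qquad \hat\Rho_0 = \bar\Rho_0 + dH, \qquad
   \Pi = \iota^*\bar\Rho + H\lo + \tfrac12H^2h.
$$
Subtracting the two versions of \eqref{cotton}, we find
\begin{align*}
   \hat p & = \big(\lo,\bar\nabla_0(\bar\Rho) + \Hess(H) + H\Pi\big) - H(\lo,\W+\lo^2) \\
   & \quad - \big(\bar\Rho_{00} + \tfrac32H^2 - \hat\Rho_{00}\big)|\lo|^2.
\end{align*}
On $M$, equations \eqref{tf} and \eqref{A1} give $\Pi \equiv \Rho + \frac{1}{n-2}(\W+\lo^2)$. Equations \eqref{RG} and
\eqref{scal-hat} give $(n-1)\hat\Rho_{00} = \tr\G - \frac{1}{2n}\scal(\hat g) = -|\lo|^2$, that is,
$\hat\Rho_{00} = -2\kappa$. Hence $\hat p = p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{critical}]
For $n=4$ we have $\kappa = \frac16|\lo|^2$ and $T = \frac32(\W+\lo^2) - \frac{5}{12}|\lo|^2h$. In particular,
$$
   2|T|^2 + 8(\lo^2,T) = \tfrac92|\W|^2 + 21(\lo^2,\W) + \tfrac{33}{2}\tr(\lo^4) - \tfrac{40}{9}|\lo|^4.
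$$
Substitution into Theorem \ref{general} gives the formula for ${\bf P}_4$ and \eqref{deco}.

Let a tilde refer to the metric $e^{2\varphi}g$. On $M^4$, symmetric forms $B$ and $1$-forms $\beta$ satisfy
$$
   \tilde\delta(e^{k\varphi}B) = e^{(k-2)\varphi}\big(\delta(B) + (k+2)B\,d\varphi - \tr(B)\,d\varphi\big), \qquad
   \tilde\delta(e^{-2\varphi}\beta) = e^{-4\varphi}\delta\beta.
$$
We apply the first rule to $\W$ and $\lo^2$ with $k=0$, and to $\lo$ with $k=1$. As $|\lo|^2$ has weight $-2$, we get
$$
   e^{2\varphi}\tilde\alpha = \alpha + \big(6\W + 14\lo^2 - \tfrac43|\lo|^2h\big)d\varphi.
$$
By the second rule, $e^{4\varphi}\tilde\delta\tilde\alpha = \delta\alpha + ({\bf P}_4 - P_4)(\varphi)$. Now \eqref{CTL} and
the corresponding law for $(P_4,Q_4)$ show that ${\bf Q}_4 - Q_4 - \delta\alpha$ is a local conformal invariant of weight
$-4$. The four algebraic terms in \eqref{deco} are such invariants, hence so is $\mathcal C$. The last assertion follows
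because $Q_4 + \Delta\J + \frac14|W|^2$ is a multiple of the Pfaffian, where $W$ is the Weyl tensor of $h$.
\end{proof}

\end{document}
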